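\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A short proof of Zarankiewicz's bounds for valued vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zarankiewicz problem, valued vector spaces, semilinear hypergraphs, ultrametric embeddings, axis-parallel boxes}
\subjclass[2020]{Primary 05C35, 03C98; Secondary 05C65, 52C10}

\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}

\begin{document}

\begin{abstract}
We give a short proof of the almost-linear Zarankiewicz bounds of Gou, Mittal, Tran, and Yang for semilinear relations in valued vector spaces. A digit expansion maps any finite set of vectors to the real line so that comparisons of valuations become comparisons of distances. The fibres of a conjunction of $s$ valuative comparisons are then preimages of unions of $2^s$ boxes in $\R^{2s}$. A dyadic decomposition of these boxes shows that a $K_{t,\ldots,t}$-free semilinear $r$-partite hypergraph with $n$ vertices and description complexity $(\rho,s)$ has
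\[
 O\!\left(n^{r-1}(\log n)^{2s(r-1)}\right)
\]
edges. The bipartite bound $O(n(\log n)^{2s})$ is the case $r=2$, and the same decomposition proves the relative extension theorem. The lower bound $\Omega(n\log n/\log\log n)$ is read off from the lines of a discrete cube.
\end{abstract}
\maketitle

\section{Introduction}

A relation $E\subseteq B_1\times\cdots\times B_r$ between finite sets is \emph{$K_{t,\ldots,t}$-free} if it contains no product $T_1\times\cdots\times T_r$ with $|T_1|=\cdots=|T_r|=t$. \emph{Zarankiewicz's problem} is to decide how large such a relation can be. For graphs on $n$ vertices, K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST} proved that $|E|=O_t(n^{2-1/t})$, and Erd\H{o}s~\cite{Erd} extended their estimate to all arities. Geometry often forces fewer edges. The Szemer\'edi--Trotter theorem~\cite{ST} is the basic example, and savings in the power of $n$ are known for semialgebraic graphs~\cite{FPSSZ} and for graphs definable in distal structures~\cite{CGS}.

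In linear structures the bound drops to $n^{r-1}$, up to logarithms. Basit, Chernikov, Starchenko, Tao, and Tran~\cite{BCSTT} proved this for semilinear relations over $\R$. Chernikov and Mennen~\cite{CM} proposed $1$-semi-equationality as an abstract form of linearity. Almost-linear bounds under that hypothesis were recently obtained by Gou, Mirabi, Mittal, Tran, and Yang~\cite{GMMTY} and, for graphs, by Tong~\cite{Tong}.

Valuations lead outside this framework. In an algebraically closed valued field, the formula
\[
 v(x_1-y_1)<v(x_2-y_2)
\]
is not even a Boolean combination of weak semi-equations~\cite{CM}. Nevertheless, Gou, Mittal, Tran, and Yang~\cite{GMTY} proved almost-linear bounds for all Boolean combinations of comparisons between valuations of affine maps. Their proof, the only earlier one we know, treats graphs by a separator recursion on ultrametric ball trees. Higher arities require a second and longer argument, with heavy-path decompositions, control of the complexity of traces, and several nested inductions.

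We reprove their two main theorems by one elementary argument, which also gives an explicit exponent in every arity. Semilinear relations and their complexity are defined in Section~\ref{sec:prelim}. For $B=B_1\times\cdots\times B_r$, put
\[
 \delta_{r-1}^{\,r}(B):=\sum_{j=1}^{r}\prod_{i\neq j}|B_i|.
\]

\begin{mainthm}\label{thm:A}
Let $(V,v)$ be a valued $K$-vector space, and let $r,t\geq2$.
\begin{enumerate}
\item\label{A1} Suppose that $B_j\subseteq V^{d_j}$ are finite and that $E\subseteq B=B_1\times\cdots\times B_r$ is $K_{t,\ldots,t}$-free and semilinear of description complexity $(\rho,s)$. Then
\[
 |E|\leq C\,\delta_{r-1}^{\,r}(B)\bigl(1+\log(2+\delta_{r-1}^{\,r}(B))\bigr)^{2s(r-1)},
\]
where $C=C(r,t,\rho,s)$. In terms of $n=\sum_j|B_j|$,
\[
 |E|=O_{r,t,\rho,s}\!\left(n^{r-1}(\log n)^{2s(r-1)}\right).
\]
\item\label{A2} In particular, $|E|=O_{\rho,s,t}\bigl(n(1+\log n)^{2s}\bigr)$ when $r=2$.
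\item\label{A3} Over every valued field $K$ with infinite value group there are, for arbitrarily large $n$, $K_{2,2}$-free semilinear graphs of description complexity $(1,4)$, with vertex classes in $K^2$ and $K^4$, that have $n$ vertices and $\Omega(n\log n/\log\log n)$ edges.
\end{enumerate}
\end{mainthm}

This is \cite[Theorem~A]{GMTY}, where the exponent in part~\eqref{A1} is an unspecified function of $r$ and $s$.

The relative theorem needs more notation. Let $r,t\geq2$, let $B_j\subseteq V^{d_j}$ be finite, and fix $A\subseteq B_1\times\cdots\times B_{r-1}$ and $I\subseteq B_r$. For $A_0\subseteq A$ and $I_0\subseteq I$, define
\[
 \sigma_{r-2}(A_0):=\sum_{j=1}^{r-1}\bigl|\pi_{[r-1]\setminus\{j\}}(A_0)\bigr|,
 \qquad
 \Delta_\sigma(A_0,I_0):=|A_0|+|I_0|\,\sigma_{r-2}(A_0),
\]
where $\pi_{[r-1]\setminus\{j\}}$ forgets the $j$-th coordinate. Thus $\sigma_0(A_0)$ is $1$ or $0$ according as $A_0$ is nonempty or empty. Let $\Lambda:=1+\lceil\log_2\max\{2,\Delta_\sigma(A,I)\}\rceil$.

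\begin{mainthm}\label{thm:B}
Let $E_0\subseteq A\times I$, and assume that
\[
 |E_0\cap(A_0\times I_0)|\leq\alpha_0\,\Delta_\sigma(A_0,I_0)\,\Lambda^{\ell_0}
\]
whenever $E_0\cap(A_0\times I_0)$ is $K_{t,\ldots,t}$-free. Let $E=E_0\cap D$, where $D$ is defined by a conjunction of $s$ affine valuative comparisons. Then
\[
 |E\cap(A_0\times I_0)|\leq 8^s\alpha_0\,\Delta_\sigma(A_0,I_0)\,\Lambda^{\ell_0+2s}
\]
whenever $E\cap(A_0\times I_0)$ is $K_{t,\ldots,t}$-free.
\end{mainthm}

This is \cite[Theorem~B]{GMTY} with an explicit constant. The quantifier elimination of \cite[Section~2]{GMTY}, which transfers these bounds to all relations definable in the additive valuative structures on $\mathbb Q_p$ and $\mathbb C_p$, is a separate result that we neither use nor reprove.

Our proof removes the valuation before any counting is done. On a finite subset of $V$ there is a real-valued map $\phi$ and a constant $M$ such that
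\[
 v(x-y)\geq v(z-w)
 \quad\Longleftrightarrow\quad
 |\phi(x)-\phi(y)|\leq M|\phi(z)-\phi(w)|.
\]
An inequality $|X|\leq|Y|$ describes two quadrants in the coordinates $Y+X$ and $Y-X$. So, when all variables but one are fixed, a semilinear relation becomes a bounded union of axis-parallel boxes. Intersecting $t$ such unions increases the number of boxes but not their dimension. This permits a direct induction on the arity, with an exponent that does not depend on $t$.

The individual tools are familiar. Digit expansions are the usual way to place an ultrametric space in Euclidean space; see, for example, \cite{BJ}. Chernikov and Mennen~\cite[Proposition~2.23]{CM} used a non-definable linear order to turn laminar families into order relations, and $\phi$ extends that idea to the comparison of two varying distances. Our dyadic decomposition is the range tree of computational geometry~\cite{Ben}. Such decompositions are applied to Zarankiewicz's problem in \cite{BCSTT,CH,CKS,GMTY}. Passing to the common link of $t$ vertices goes back to~\cite{Erd}. The higher-arity theorem of~\cite{GMMTY} is also proved by induction through intersections of fibres, with an exponent that may depend on $t$. The lower-bound configuration is known as well, and is credited in Section~\ref{sec:lower}. Our contribution is the reduction to boxes in Section~\ref{sec:boxes}, together with the observation that this information about fibres suffices in every arity. The proofs use no outside results.

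\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:boxes} converts valuative comparisons into boxes. Section~\ref{sec:relative} covers the resulting relations by rectangles and deduces Theorem~\ref{thm:B}. Section~\ref{sec:absolute} proves the upper bounds of Theorem~\ref{thm:A}, and Section~\ref{sec:lower} proves the lower bound.

\section{Preliminaries on valuations and boxes}\label{sec:prelim}

Let $(K,v_K)$ be a valued field. A \emph{valued $K$-vector space} is a $K$-vector space $V$ with a map $v:V\to\Gamma\cup\{\infty\}$, where $\Gamma$ is an ordered abelian group containing the value group of $K$, satisfying
\[
 v(x)=\infty\iff x=0,
 \qquad
 v(x+y)\geq\min\{v(x),v(y)\},
 \qquad
 v(\lambda x)=v_K(\lambda)+v(x).
\]
In particular $v(-x)=v(x)$. Hence $v(x-y)>\gamma$ is an equivalence relation on $V$ for each $\gamma\in\Gamma$.

\begin{defn}
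An \emph{affine valuative comparison} on $V^d$ is a condition $v(f(x))\mathrel{\square}v(g(x))$, where $f,g:V^d\to V$ are affine $K$-linear maps and $\square\in\{<,\leq,>,\geq\}$. A relation is \emph{semilinear of description complexity $(\rho,s)$} if it is defined by a disjunction of at most $\rho$ conjunctions, each of at most $s$ such comparisons.
\end{defn}

By adding copies of $v(0)\geq v(0)$, we may assume that each conjunction has exactly $s$ terms.

A \emph{box} in $\R^k$ is a product of $k$ intervals, which may be unbounded and may include or omit their endpoints. For any map $p:I\to\R^k$, a \emph{$p$-box} is the preimage of a box under $p$. The intersection of two $p$-boxes is a $p$-box.

The \emph{fibres} of $D\subseteq A\times I$ are the sets $D_a:=\{b\in I:(a,b)\in D\}$ with $a\in A$. Similarly, a \emph{$j$-fibre} of $E\subseteq B_1\times\cdots\times B_r$ is a subset of $B_j$ obtained by fixing all coordinates except the $j$-th.

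\section{Boxes in valued vector spaces}\label{sec:boxes}

The two statements of this section are the only places where the upper bounds use the valuation.

\begin{lem}[Real model of a finite set]\label{lem:model}
For every finite nonempty $S\subseteq V$ there are a map $\phi:S\to\R$ and a number $M>0$ such that, for all $x,y,z,w\in S$,
\begin{equation}\label{eq:model}
 v(x-y)\geq v(z-w)
 \quad\Longleftrightarrow\quad
 |\phi(x)-\phi(y)|\leq M|\phi(z)-\phi(w)|.
\end{equation}
\end{lem}

\begin{proof}
Let $N:=|S|$, and let $\gamma_1<\cdots<\gamma_h$ be the values of $v(x-y)$ for distinct $x,y\in S$. For each $i$, label the classes of the equivalence relation $v(x-y)>\gamma_i$ on $S$ by distinct integers in $\{1,\ldots,N\}$. Write $c_i(x)$ for the label of the class of $x$, and put
\[
 \varepsilon:=\frac1{5N^2},
 \qquad
 M:=2N,
 \qquad
 \phi(x):=\sum_{i=1}^{h}c_i(x)\varepsilon^i.
\]
If $v(x-y)=\gamma_j$, then $c_i(x)=c_i(y)$ for $i<j$, while $1\leq|c_j(x)-c_j(y)|\leq N-1$. The later digits contribute at most $N\varepsilon^{j+1}/(1-\varepsilon)\leq\varepsilon^j/4$ to $|\phi(x)-\phi(y)|$. Therefore
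\[
 \tfrac12\varepsilon^j\leq|\phi(x)-\phi(y)|\leq N\varepsilon^j.
\]
If also $v(z-w)=\gamma_l$, then the ratio $|\phi(x)-\phi(y)|/|\phi(z)-\phi(w)|$ is at most $2N=M$ when $j\geq l$, and at least $1/(2N\varepsilon)>M$ when $j<l$. This proves \eqref{eq:model} for $x\neq y$ and $z\neq w$. If $x=y$, both sides of \eqref{eq:model} hold. If $x\neq y$ and $z=w$, both fail.
\end{proof}

\begin{prop}[Fibres as unions of boxes]\label{prop:fibres}
Let $A\subseteq V^d$ and $I\subseteq V^{d'}$ be finite, and let $D\subseteq A\times I$ be defined by a conjunction of $s$ affine valuative comparisons. There is a map $p:I\to\R^{2s}$ such that every fibre $D_a$ is a union of at most $2^s$ $p$-boxes.
\end{prop}

\begin{proof}
We may assume that $A$ and $I$ are nonempty. Consider one comparison. After exchanging its sides if necessary, it is $v(f)\geq v(g)$ or the negation of this. Since $f$ and $g$ are affine, we can write
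\[
 f(a,b)=F(b)-F'(a),
 \qquad
 g(a,b)=G(b)-G'(a).
\]
Apply Lemma~\ref{lem:model} to $F(I)\cup G(I)\cup F'(A)\cup G'(A)$, and set
\[
 p^{\pm}(b):=M\phi(G(b))\pm\phi(F(b)),
 \qquad
 q^{\pm}(a):=M\phi(G'(a))\pm\phi(F'(a)).
\]
For real numbers, $|X|\leq|Y|$ is equivalent to $(Y+X)(Y-X)\geq0$. Taking $X=\phi(F(b))-\phi(F'(a))$ and $Y=M\bigl(\phi(G(b))-\phi(G'(a))\bigr)$ in this equivalence, we obtain from \eqref{eq:model} that
\[
 v(f(a,b))\geq v(g(a,b))
 \quad\Longleftrightarrow\quad
 \bigl(p^+(b)-q^+(a)\bigr)\bigl(p^-(b)-q^-(a)\bigr)\geq0.
\]
For fixed $a$, this says that $(p^+(b),p^-(b))$ lies in one of two opposite closed quadrants with corner $(q^+(a),q^-(a))$. The negation says that it lies in one of the two remaining open quadrants.

Now let $p(b)\in\R^{2s}$ list the pairs $(p^+(b),p^-(b))$ for all $s$ comparisons. Then $D_a$ is the preimage under $p$ of a product of $s$ sets, each a union of two quadrants. Such a product is a union of $2^s$ boxes.
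\end{proof}

\begin{rem}
The map $\phi$ depends on the finite set and need not be definable, so there is no conflict with the result of~\cite{CM} quoted in the introduction. It need not be additive either. For that reason we apply it to one vertex class at a time, treating all the other classes together as $A$.
\end{rem}

\section{Rectangle covers and the relative bound}\label{sec:relative}

We next record the standard dyadic decomposition of boxes. Theorem~\ref{thm:B} follows from it by a single summation.

\begin{lem}[Dyadic rectangle cover]\label{lem:cover}
Let $A$ and $I$ be finite, let $L\geq1$ be an integer with $|I|\leq2^{L-1}$, and let $p:I\to\R^k$. Suppose that every fibre of $D\subseteq A\times I$ is a union of at most $m$ $p$-boxes. Then $D=\bigcup_\nu A_\nu\times I_\nu$ for some sets $A_\nu\subseteq A$ and $I_\nu\subseteq I$ satisfying
\begin{equation}\label{eq:cover}
 \sum_\nu|A_\nu|\leq m(2L)^k|A|,
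 \qquad
 \sum_\nu|I_\nu|\leq L^k|I|.
\end{equation}
\end{lem}

\begin{proof}
For each $i\leq k$, number the elements of $I$ by $0,\ldots,|I|-1$ in nondecreasing order of the $i$-th coordinate of $p$, breaking ties arbitrarily. An \emph{$i$-block} is the set of elements whose numbers lie in a dyadic interval $[u2^h,(u+1)2^h)$, where $u\geq0$ and $0\leq h<L$ are integers. Each element lies in at most $L$ of the $i$-blocks.

The elements whose $i$-th coordinate lies in a given real interval carry consecutive numbers. This run of integers is the union of the maximal dyadic intervals that it contains. At most two of those have any given length, since the middle one of three could be doubled inside the run. Hence these elements form a union of at most $2L$ $i$-blocks.

Let the $I_\nu$ be the distinct sets $J_1\cap\cdots\cap J_k$ in which $J_i$ is an $i$-block for each $i$. (If $k=0$, the only such set is $I$.) Each element lies in at most $L^k$ of them, and each $p$-box is a union of at most $(2L)^k$ of them. Write every fibre $D_a$ as a union of at most $m(2L)^k$ sets $I_\nu$, and let $A_\nu$ consist of those $a$ for which $I_\nu$ is used. Then $D=\bigcup_\nu A_\nu\times I_\nu$, and \eqref{eq:cover} follows by double counting.
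\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $E\cap(A_0\times I_0)$ is $K_{t,\ldots,t}$-free. We may assume $A_0\neq\varnothing$, so that $|I_0|\leq\Delta_\sigma(A,I)\leq2^{\Lambda-1}$. By Proposition~\ref{prop:fibres}, Lemma~\ref{lem:cover} applies to $D\cap(A_0\times I_0)$ with $k=2s$, $m=2^s$, and $L=\Lambda$. The resulting rectangles lie in $D$, so
\[
 E\cap(A_0\times I_0)=\bigcup_\nu\bigl(E_0\cap(A_\nu\times I_\nu)\bigr).
\]
Each term on the right is therefore $K_{t,\ldots,t}$-free. Using the hypothesis on $E_0$, the inequality $\sigma_{r-2}(A_\nu)\leq\sigma_{r-2}(A_0)$, and \eqref{eq:cover}, we get
\[
 |E\cap(A_0\times I_0)|
 \leq\alpha_0\Lambda^{\ell_0}\sum_\nu\bigl(|A_\nu|+|I_\nu|\,\sigma_{r-2}(A_0)\bigr)
 \leq8^s\alpha_0\,\Delta_\sigma(A_0,I_0)\,\Lambda^{\ell_0+2s}.\qedhere
\]
\end{proof}

\section{Absolute hypergraph bounds via common links}\label{sec:absolute}

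The induction on the arity is carried out for arbitrary relations whose fibres are unions of boxes. It starts at $r=1$, where $\delta_0^1(B_1)=1$ and being $K_t$-free means having fewer than $t$ elements.

\begin{prop}[Hypergraphs with box fibres]\label{prop:count}
For integers $r,m\geq1$, $t\geq2$, and $k\geq0$, there is a constant $C(r,t,k,m)$ with the following property. Let $L\geq1$ be an integer, let $B_1,\ldots,B_r$ be sets of size at most $2^{L-1}$, and let $p_j:B_j\to\R^k$. Suppose that $E\subseteq B=B_1\times\cdots\times B_r$ is $K_{t,\ldots,t}$-free and that, for each $j$, every $j$-fibre of $E$ is a union of at most $m$ $p_j$-boxes. Then
\[
 |E|\leq C(r,t,k,m)\,\delta_{r-1}^{\,r}(B)\,L^{k(r-1)}.
\]
\end{prop}

\begin{proof}
We use induction on $r$, for all $m$ at once. For $r=1$, take the constant $t-1$. Let $r\geq2$ and $A:=B_1\times\cdots\times B_{r-1}$, so that
\begin{equation}\label{eq:delta}
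 \delta_{r-1}^{\,r}(B)=|A|+|B_r|\,\delta_{r-2}^{\,r-1}(A).
\end{equation}
Apply Lemma~\ref{lem:cover} to $E\subseteq A\times B_r$ and $p_r$, obtaining $E=\bigcup_\nu A_\nu\times I_\nu$. The rectangles with $|I_\nu|<t$ contain at most $(t-1)m(2L)^k|A|$ edges in total.

If $|I_\nu|\geq t$, choose $T\subseteq I_\nu$ with $|T|=t$, and consider its common link
\[
 E_T:=\{a\in A:\{a\}\times T\subseteq E\}\supseteq A_\nu.
\]
Since $E_T\times T\subseteq E$, the relation $E_T$ is $K_{t,\ldots,t}$-free in arity $r-1$. For $j<r$, every $j$-fibre of $E_T$ is an intersection of $t$ of the $j$-fibres of $E$. It is thus a union of at most $m^t$ $p_j$-boxes, for the same map $p_j$. The induction hypothesis, with $C':=C(r-1,t,k,m^t)$, gives
\[
 |A_\nu|\leq|E_T|\leq C'\,\delta_{r-2}^{\,r-1}(A)\,L^{k(r-2)}.
\]
Multiply by $|I_\nu|$, sum over these $\nu$ using $\sum_\nu|I_\nu|\leq L^k|B_r|$, and add the contribution of the other rectangles:
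\[
 |E|\leq(t-1)2^km\,|A|\,L^k+C'\,|B_r|\,\delta_{r-2}^{\,r-1}(A)\,L^{k(r-1)}.
\]
By \eqref{eq:delta}, we may take $C(r,t,k,m):=\max\{(t-1)2^km,\,C'\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\eqref{A1} and \eqref{A2}]
We may assume that every $B_j$ is nonempty. Put $L:=1+\lceil\log_2\max_j|B_j|\rceil$. The relation $E$ is a union of at most $\rho$ relations $D$, each $K_{t,\ldots,t}$-free and defined by a conjunction of $s$ comparisons. Fix one such $D$. For each $j$, apply Proposition~\ref{prop:fibres} with $I=B_j$ and $A=\prod_{i\neq j}B_i$. This gives a map $p_j:B_j\to\R^{2s}$ for which every $j$-fibre of $D$ is a union of at most $2^s$ $p_j$-boxes. Applying Proposition~\ref{prop:count} to each $D$ and summing,
\[
 |E|\leq\rho\,C(r,t,2s,2^s)\,\delta_{r-1}^{\,r}(B)\,L^{2s(r-1)}.
\]
Since $r\geq2$, we have $\max_j|B_j|\leq\delta_{r-1}^{\,r}(B)\leq rn^{r-1}$. Both estimates in part~\eqref{A1} follow, and part~\eqref{A2} is the case $r=2$.
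\end{proof}

\section{Lower bounds from a discrete cube}\label{sec:lower}

Point--box configurations of the required size are due to Chazelle~\cite{Cha}, as Chan and Har-Peled~\cite{CH} pointed out. They were found again by a recursive construction in \cite[Proposition~3.5]{BCSTT}, which \cite[Section~7]{GMTY} adapts to valued fields. We use the classical digit-reversal description, which needs no recursion.

\begin{proof}[Proof of Theorem~\ref{thm:A}\eqref{A3}]
Let $\ell\geq2$ and $W:=\{0,\ldots,\ell-1\}^\ell$. A \emph{line in direction $j$} is a set of $\ell$ words of $W$ that agree outside position $j$. There are $\ell^\ell$ words, $\ell\cdot\ell^{\ell-1}=\ell^\ell$ lines, and $\ell^{\ell+1}$ incidences. Two distinct words lie on at most one line, so the incidence graph is $K_{2,2}$-free. It has $n=2\ell^\ell$ vertices and
\[
 \frac{\ell n}{2}=\Bigl(\frac12+o(1)\Bigr)\frac{n\log n}{\log\log n}
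\]
edges as $\ell\to\infty$.

To realize this graph over $K$, read each word $w$ in base $\ell$ in both directions:
\[
 \alpha(w):=\sum_{i=1}^{\ell}w_i\ell^{\ell-i},
 \qquad
 \beta(w):=\sum_{i=1}^{\ell}w_i\ell^{i-1}.
\]
A line in direction $j$ is specified by prescribing $w_1,\ldots,w_{j-1}$ and $w_{j+1},\ldots,w_\ell$. The first prescription is equivalent to $a_1<\alpha(w)<a_2$, and the second to $a_3<\beta(w)<a_4$, for suitable integers $a_1,\ldots,a_4$.

Choose $\tau\in K^\times$ with $v(\tau)>0$. Represent the word $w$ by $x=(\tau^{\alpha(w)},\tau^{\beta(w)})\in K^2$, and the line by $y=(\tau^{a_1},\ldots,\tau^{a_4})\in K^4$. Since $a\mapsto v(\tau^a)$ is strictly increasing, the word lies on the line exactly when
\[
 v(y_1)<v(x_1)<v(y_2)
 \quad\text{and}\quad
 v(y_3)<v(x_2)<v(y_4).
\]
This relation has description complexity $(1,4)$. Distinct words have distinct representatives because $\alpha$ is injective, and distinct lines have distinct representatives because $y$ determines the words on the line.
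\end{proof}

\end{document}
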